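\documentclass[11pt]{amsart}
\usepackage{amssymb,esint,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{{\bf M}}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\R}{{\bf R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Regularity for Lorentz Metrics without Field Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-collapsed $(n+1)$-dimensional space-time of bounded
curvature has charts of a definite size in which all second derivatives of
the metric are uniformly exponentially integrable on every time slice. No
field equation or condition on the stress-energy tensor is needed. If the
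curvature is bounded only in $L^p$ on the leaves of a controlled foliation,
$p>n/2$, we obtain space-time $L^{2,p}$ charts, with $L^q$ bounds for the
second derivatives on every slice when $q<(1-\frac1{2n})p$. A loss of
exponent is unavoidable, and this threshold is optimal for large $p$. These
results answer two questions of Anderson.
\end{abstract}

\maketitle

\section{Introduction}

How well does a curvature bound control a metric, once the coordinates are
chosen as well as possible? For a Riemannian manifold with bounded curvature
and a lower volume bound, there are harmonic charts of a definite size in
which the metric is bounded in the Sobolev space $L^{2,p}$, for every
$p<\infty$, \cite{CGT}, \cite{JK}.

On a Lorentz manifold $(\M,\g)$ of dimension $n+1$, curvature has to be
measured against a unit time-like vector field $T$. We write $|\cdot|_T$ for
the norm given by the Riemannian metric $\h=\g+2T^\flat\otimes T^\flat$.
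Lengths, distances and the balls $B_x(r)$ refer to $\h$. All data are smooth.
Given coordinates $(\tau,x_1,\dots,x_n)$, put
\[
W=|\partial^2\g_{\mu\nu}|+|\partial\g_{\mu\nu}|^2 ,
\]
where $\partial$ runs over all space-time derivatives. The estimate suited to
evolution problems is one that holds on every slice
$\Sigma_\tau=\{\tau=const\}$:
\begin{equation}\label{slice}
\sup_\tau\int_{\Sigma_\tau}W^q\,dx\le R_q .
\end{equation}

The main theorem of Anderson \cite{A} asserts \eqref{slice}, for all
$q<\infty$, when $|\R|_T$ is bounded and $(\M,\g)$ is vacuum or satisfies a
bound on the time derivative of its stress-energy tensor. That paper asks
whether this last hypothesis can be dropped, and whether the $L^\infty$
curvature bound can be replaced by an $L^p$ bound, $p>n/2$.

Chen and LeFloch \cite{CL2} pointed out that the geodesic construction of
\cite{A} does not give the optimal regularity. They proved \eqref{slice} for
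vacuum space-times by means of constant mean curvature slices, building on
their injectivity radius estimate \cite{CL1}. Reintjes and Temple
\cite{RT1}, \cite{RT2} obtain space-time $L^{2,p}$ regularity with no field
equations, for $p$ greater than half the dimension, starting from a chart in
which the connection is already controlled in $L^{2p}$. A space-time bound
gives no uniform information on individual slices. In dimension four, Chen
\cite{C} constructs $L^{1,p}$ charts from bounds on the Ricci curvature and on
$\mathcal L_T\g$, and space-time $L^{2,p}$ charts if $\nabla\mathcal L_T\g$ is
bounded too. See also \cite{KR}, \cite{P} for related estimates.

Here we answer both questions. The setting is as follows.

\begin{definition}\label{size}
Let $0<\alpha<1$, $\Lambda\ge1$, $v_o>0$ and $o\in\M$. The {\sf size
conditions} are that $B_o(1)$ has compact closure in $\M$, and that the
following hold for some continuous function $G\ge0$.

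(i) For every piecewise smooth curve $c$ in $B_o(1)$ of length at most 1,
parallel transport $P_c$ satisfies
\begin{equation}\label{angle}
\angle(P_cT,T)\le\Lambda+\int_cG\,ds ,
\end{equation}
where $\angle$ is the hyperbolic angle.

(ii) Whenever $\dist(o,x)+r\le1$, the averages over $B_x(r)$ satisfy
\begin{equation}\label{morrey}
r\fint_{B_x(r)}G+r^2\fint_{B_x(r)}|\R|_T\le\Lambda r^\alpha .
\end{equation}

(iii) Either $\vol B_o(\frac12)\ge v_o$, or
$\vol_n(S\cap B_o(\frac12))\ge v_o$ for a level set $S$ of some function with
time-like gradient on $B_o(1)$.
\end{definition}

One may always take $G=|\nabla T|_T$ in (i). The constants in \cite{A} depend
on the set of values of $T$, which is not a numerical quantity. It serves there
to keep a definite region away from the boundary, and to keep parallel fields
at a bounded angle from $T$. We quantify this by the compactness of
$\overline{B_o(1)}$ and by (i) with $G=0$, which involves no derivative of
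$T$. Condition (ii) is automatic if $G$ and $|\R|_T$ are bounded. If balls have
volume at least $v_or^{n+1}$, it follows from bounds on $|\R|_T$ in $L^p$ and on
$G$ in $L^{2p}$, $p>(n+1)/2$.

A smooth coordinate system $(\tau,x)$ centered at $o$ is
{\sf $(r_o,K)$-admissible} if its range is the cylinder
$C_{r_o}=\{|\tau|<r_o,\ |x|<r_o\}$, and
\[
|\g_{\mu\nu}-\eta_{\mu\nu}|\le\tfrac12,\qquad
K^{-2}\delta_{\mu\nu}\le\h_{\mu\nu}\le K^2\delta_{\mu\nu}
\]
as matrices, $\eta$ being the Minkowski metric. Its slices are then space-like.

\begin{theorem}\label{main}
Let $n\ge1$ and $1<p\le\infty$. Suppose the size conditions hold, and
$|\R|_T$ has norm at most $\Lambda$ in $L^p(B_o(1))$. Then there is an
$(r_o,K)$-admissible coordinate system with
$\|\g_{\mu\nu}\|_{C^\alpha}\le R_o$ and the following property.

{\rm(a)} If $p=\infty$, then \eqref{slice} holds for every $q<\infty$, and in
fact
\begin{equation}\label{exp}
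\sup_{|\tau|<r_o}\int_{\Sigma_\tau}e^{W/R_o}\,dx\le R_o .
\end{equation}

{\rm(b)} If $p<\infty$, then $\|W\|_{L^p(C_{r_o})}\le R_o$, and \eqref{slice}
holds for every $0<q<\frac{n}{n+1}p$.

The constants $r_o,K,R_o$ depend only on $n,\alpha,\Lambda,v_o,p$, and $R_q$
depends also on $q$.
\end{theorem}

Part (a) answers the first question. The exponent $n/2$ in the second question
is the one that goes with bounds on space-like hypersurfaces.

\begin{theorem}\label{leaf}
Let $n\ge2$, $n/2<p<\infty$, $p_1>n$, and let $\alpha\in(0,1)$ satisfy
$\alpha\le\min\{2-\frac np,1-\frac n{p_1}\}$. Suppose that $B_o(1)$ has compact
closure, and that on it $T$ is the unit normal of a time function $t$ with
$\Lambda^{-1}\le|\nabla t|\le\Lambda$. Assume that on each level set $S$ of $t$
in $B_o(1)$,
\[
\big\||\R|_T\big\|_{L^p(S)}+\big\||\nabla T|_T\big\|_{L^{p_1}(S)}\le\Lambda ,
\]
and that the intrinsic $r$-ball of $S$ about $x$ has volume at least $v_or^n$
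whenever $\dist(o,x)+r\le1$. Then there is an $(r_o,K)$-admissible coordinate
system with $\|\g_{\mu\nu}\|_{C^\alpha}+\|W\|_{L^p(C_{r_o})}\le R_o$, in which
\eqref{slice} holds for every
\[
0<q<\Big(1-\frac1{2n}\Big)p .
\]
The constants depend on the same quantities as in Theorem \ref{main}.
\end{theorem}

For instance, take $n=3$, with curvature in $L^2$ and $\nabla T$ in $L^6$ on the
leaves. One obtains $C^{1/2}\cap L^{2,2}$ charts, and \eqref{slice} for $q<5/3$.
The loss of exponent in these theorems cannot be avoided.

\begin{theorem}\label{sharp}
In each of the following cases, there are values of $\alpha,\Lambda,v_o$ for
which no constants $r_o,K,R_q$ give an admissible system satisfying
\eqref{slice} on all the space-times in question.

{\rm(a)} In Theorem \ref{main}, when $\frac{n+1}2<p<\infty$ and
$q=\frac n{n+1}p$.

{\rm(b)} In Theorem \ref{leaf} with $p_1=2p$, when $q=p$ or
$q>\max\{n,(1-\frac1{2n})p\}$.
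\end{theorem}

Thus the threshold in Theorem \ref{leaf} is optimal for $p\ge2n^2/(2n-1)$.

The proof has two main ingredients. First, we parametrize $\M$ by a harmonic map
\cite{ES} from a {\it Euclidean} ball. In such coordinates a trace of the
curvature is, to leading order, the flat Laplacian of $\g_{\mu\nu}$. Second, we
solve no equation for the time function. The slices are concentric coordinate
spheres, and the maximal theorem of Stein and Bourgain provides a center for
which all of these spheres are good at once.

The size of the charts comes from a blow-up argument in the manner of
\cite{A2}, with immersed charts as in \cite{PWY} and \cite{C}, and from a
counting argument modeled on \cite{CGT}. The theorem of \cite{A} is not used.
The three theorems are proved in \S2. In \S3 we give a version for a single
observer and list some questions.

\section{Proofs of the Results}

The proof of Theorem \ref{main} takes five steps. Put $d=n+1$ and
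$\beta=\alpha/2$. Euclidean balls in $\mathbb R^d$ are written $E_z(r)$, with
$E(r)=E_0(r)$, and $\Delta$ is the Euclidean Laplacian. We use the Morrey norms
\[
[F]_{\lambda,U}=\sup_{z,r}\ r^{\lambda-d}\int_{U\cap E_z(r)}|F| .
\]
For $0<\kappa<1$, summing over dyadic annuli gives
\begin{equation}\label{pot}
\int_{U\cap E_z(r)}|y-z|^{1-d}|F|\,dy\le Cr^\kappa[F]_{1-\kappa,U}.
\end{equation}
On a ball $U$, the norm $[\partial u]_{1-\kappa,U}$ controls the $C^\kappa$
seminorm of $u$ (Morrey's lemma, \cite[\S7.9]{GT}).

\medskip
{\bf Step I. (Immersed Charts).}

A smooth map $\phi$ from an open set $U\subset\mathbb R^d$ to $\M$ is a
{\it $K$-immersion} if $K^{-1}|V|\le|d\phi(V)|_T\le K|V|$ for all $V$. A path of
length $\ell$ from $\phi(z)$ then lifts uniquely to a path from $z$, of length at
most $K\ell$, provided $E_z(K\ell)\Subset U$. By lifting rays one lifts smooth
maps defined on convex sets. Two such lifts which agree at a point coincide.

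\begin{lemma}\label{count}
Let $\phi$ be a $K$-immersion, $E_z(4K^2s)\Subset U$ and $x=\phi(z)$. Let $N$ be
the number of preimages of $x$ in $E_z(2K^2s)$. Then each point of $B_x(2Ks)$
has at least $N$ preimages in $E_z(4K^2s)$. For $F\ge0$, with $C=C(d,K)$,
\begin{equation}\label{mult}
\int_{E_z(s)}F\circ\phi\le CN\int_{B_x(Ks)}F,\qquad N\vol B_x(2Ks)\le Cs^d .
\end{equation}
Consequently
\begin{equation}\label{pull}
\fint_{E_z(s)}F\circ\phi\le C\fint_{B_x(Ks)}F,\qquad
\vol B_x(2Ks)\le C\vol B_x(Ks).
\end{equation}
\end{lemma}

\begin{proof}
Lifts of a path from distinct initial points have distinct endpoints. Applied to
paths from $x$, this gives the first assertion. Applied to paths ending at $x$,
it shows that a point of $\phi(E_z(s))\subset B_x(Ks)$ has at most $N$ preimages
in $E_z(s)$. The area formula now gives \eqref{mult}. Eliminating $N$ gives
\eqref{pull}, where the second inequality is obtained with $F=1$.
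\end{proof}

By \eqref{pull}, the hypothesis \eqref{morrey} bounds
$[G\circ\phi]_{1-\alpha}$ and $[\,|\R|_T\circ\phi]_{2-\alpha}$ on compact subsets
of $U$, by a constant multiple of the constant in \eqref{morrey}. The lemma also
applies with Euclidean space as target. Hence composition with a $K$-immersion
between Euclidean domains preserves local Morrey bounds. We use this together
with the transformation law for a local isometry $f$, $f^*\gamma'=\gamma$:
\begin{equation}\label{trans}
\partial_\mu\partial_\nu f^a=\Gamma^\lambda_{\mu\nu}\partial_\lambda f^a
-({\Gamma'}^a_{bc}\circ f)\,\partial_\mu f^b\partial_\nu f^c .
\end{equation}

\medskip
{\bf Step II. (An Elliptic Gauge).}

For a symmetric 2-tensor $\gamma$ on a Euclidean domain, put
\[
\mathcal B(\gamma)_\nu=\sum_{\mu=0}^n
\big(\partial_\mu\gamma_{\mu\nu}-\tfrac12\partial_\nu\gamma_{\mu\mu}\big).
\]
For a metric, $\mathcal B(\gamma)=0$ means $\sum_\mu\Gamma^\nu_{\mu\mu}=0$. In
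other words, the identity is harmonic from the Euclidean metric to $\gamma$.
Up to terms quadratic in $\partial\gamma$,
\[
2R_{\mu\lambda\nu\sigma}=\partial_\lambda\partial_\nu\gamma_{\mu\sigma}
+\partial_\mu\partial_\sigma\gamma_{\lambda\nu}
-\partial_\lambda\partial_\sigma\gamma_{\mu\nu}
-\partial_\mu\partial_\nu\gamma_{\lambda\sigma}.
\]
The sum of the right side over $\lambda=\sigma$ is
$\partial_\mu\mathcal B_\nu+\partial_\nu\mathcal B_\mu-\Delta\gamma_{\mu\nu}$.
So if $\mathcal B(\gamma)=0$, then
\begin{equation}\label{ell}
\Delta\gamma_{\mu\nu}=-2\sum_\lambda R_{\mu\lambda\nu\lambda}
+Q_{\mu\nu}(\gamma,\partial\gamma),
\end{equation}
where $Q$ is smooth in $\gamma$ and quadratic in $\partial\gamma$.

\begin{lemma}\label{gauge}
Let $\gamma$ be smooth on $E(2)$ with $\|\gamma-\eta\|_{C^\beta}\le\epsilon$,
where $\epsilon\le\epsilon_0(d,\beta)$. There is a smooth embedding
$\psi:E(1)\to E(2)$ with $\psi(0)=0$, $\|\psi-\id\|_{C^{1,\beta}}\le C\epsilon$
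and $\mathcal B(\psi^*\gamma)=0$.
\end{lemma}

\begin{proof}
Write $\psi=\id+w-w(0)$, with $w=0$ on $\partial E(1)$, and let
$w_\nu=\eta_{\nu a}w^a$. Then
\begin{gather*}
(\psi^*\gamma)_{\mu\nu}=\eta_{\mu\nu}+\partial_\mu w_\nu+\partial_\nu w_\mu
+P(w)_{\mu\nu},\\
P(w)_{\mu\nu}=\eta_{ab}\partial_\mu w^a\partial_\nu w^b
+(\gamma-\eta)_{ab}(\psi)\,\partial_\mu\psi^a\partial_\nu\psi^b .
\end{gather*}
The gauge condition therefore reads $\Delta w_\nu=-\mathcal B(P(w))_\nu$.

For $w$ small in $C^{1,\beta}$, we have
$\|P(w)\|_{C^\beta}\le C(\epsilon+\|w\|_{C^{1,\beta}}^2)$. By the Schauder
theory for right sides in divergence form \cite[\S8.11]{GT}, the map
$w\mapsto-\Delta^{-1}\mathcal B(P(w))$ preserves the closed ball of radius
$C_1\epsilon$ in $C^{1,\beta}$, for a suitable $C_1$ and small $\epsilon_0$. In
the $C^{1,\beta/2}$ topology this ball is compact and the map is continuous.
Schauder's theorem gives a fixed point. The linearization of the system at this
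solution has principal part within $C\epsilon$ of $\Delta$. Since $\gamma$ is
smooth, difference quotients and the Schauder estimates show that $w$ is smooth
in the interior.
\end{proof}

\begin{lemma}\label{est}
Let $\gamma$ be smooth on $\overline{E(1)}$, with $\mathcal B(\gamma)=0$ and
$\|\gamma-\eta\|_{C^\beta}\le\epsilon_1(d)$. Let $F$ be the Euclidean norm of its
curvature, and $W=|\partial^2\gamma|+|\partial\gamma|^2$.

{\rm(a)} If $[F]_{2-\alpha,E(1)}\le H$, then
$[\partial\gamma]_{1-\alpha,E(1/2)}+\|\partial\gamma\|_{L^2(E(1/2))}\le C(H)$.

{\rm(b)} For $1<p<\infty$, $0\le\nu<1$ and $z\in E(1)$,
\[
\int_{E(1/2)}W^p|y-z|^{-\nu}dy\le
C(p,\nu)\Big(1+\int_{E(1)}F^p|y-z|^{-\nu}dy\Big).
\]

{\rm(c)} For $q\ge2$, $\|W\|_{L^q(E(1/2))}\le Cq(1+\sup F)$, with $C$
independent of $q$.
\end{lemma}

\begin{proof}
(a) Let $z\in E(\frac34)$ and $r\le\frac18$. Multiply \eqref{ell} by
$\zeta^2(\gamma-\gamma(z))$, where $\zeta$ is a cutoff for
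$E_z(r)\subset E_z(2r)$, and integrate by parts. The quadratic term is absorbed
because $\epsilon_1$ is small. Since $2\beta=\alpha$, we get
$\int_{E_z(r)}|\partial\gamma|^2\le Cr^{d-2+\alpha}$. Hence
$f=1_{E(3/4)}|\Delta\gamma|$ satisfies $[f]_{2-\alpha}\le C$.

On $E(\frac34)$, $\gamma$ differs from the Newtonian potential of
$1_{E(3/4)}\Delta\gamma$ by a harmonic function with gradient bounded in $L^1$.
So $|\partial\gamma|\le C+C|y|^{1-d}*f$ on $E(\frac12)$. In the average of this
convolution over $E_z(r)$, the part of $f$ in $E_z(2r)$ contributes at most
$Cr^{1-d}\int_{E_z(2r)}f\le Cr^{\alpha-1}$. The rest contributes at most
$C\sum_{k\ge0}(2^kr)^{\alpha-1}\le Cr^{\alpha-1}$.

(b), (c) We use Hedberg's device \cite{H}. Let $\chi=1-|y|$ and now let
$f=\chi^2|\Delta\gamma|$, extended by zero. Let $\mathcal M$ be the
Hardy--Littlewood maximal operator. For $0<\sigma\le\frac12$, Green's
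representation on $E_y(\sigma\chi(y))$ gives, at $y$,
\[
\chi|\partial\gamma|\le C(\sigma^{\beta-1}+\sigma\mathcal Mf).
\]
Take $\sigma=\frac12(1+\mathcal Mf)^{-1/(2-\beta)}$. With
$\theta=\frac{2-2\beta}{2-\beta}<1$, and using \eqref{ell}, we obtain
\[
\chi^2|\partial\gamma|^2\le C(1+\mathcal Mf)^\theta,\qquad
f\le CF+C(1+\mathcal Mf)^\theta\quad\text{on }E(1).
\]
The operator $\mathcal M$ is bounded on $L^\infty$. Both $\mathcal M$ and
$\partial^2\Delta^{-1}$ are bounded on $L^p(|y-z|^{-\nu}dy)$, since the weight is
of class $A_1$ \cite[Ch.~V]{S2}. By Young's inequality, $f$ and
$\chi^2|\partial\gamma|^2$ have norm at most $C(1+\|F\|)$ in each of these spaces.
Applying $\partial^2\Delta^{-1}$ to the Laplacian of a cutoff of $\gamma$ proves
(b). It also proves (c), since the norm of this operator on $L^q$ is $O(q)$.
\end{proof}

\medskip
{\bf Step III. (The Size of Immersed Charts).}

Put $L=e^{\Lambda+1}$. An {\it $r$-chart} at $x$ is an $L$-immersion
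$\phi:E(r)\to\M$ with $\phi(0)=x$, such that $\gamma=\phi^*\g$ satisfies
\[
\sup|\gamma-\eta|+r^\beta[\partial\gamma]_{1-\beta,E(r)}\le\epsilon .
\]
This notion is scale invariant. We fix $\epsilon=\epsilon(d,\alpha)\le1/10$ so
small that Lemma \ref{gauge} turns an $r$-chart into a $2L$-immersion of
$E(r/2)$ whose metric is within $1/10$ of $\eta$ and, after rescaling, satisfies
the hypotheses of Lemma \ref{est} on $E(r/4)$. Call this the {\it harmonic form}
of the chart.

Let $\rho(x)$ be the supremum of the $r\le1$ for which $x$ has an $r$-chart. We
claim that
\begin{equation}\label{radius}
\rho(x)\ge c(n,\alpha,\Lambda)\,\big(1-\dist(o,x)\big)\quad\text{on }B_o(1).
\end{equation}
On each space-time the ratio $\rho(x)/(1-\dist(o,x))$ has a positive infimum,
by normal coordinates and the compactness of $\overline{B_o(1)}$. Suppose these
infima tend to $0$ along a sequence $(\M_i,\g_i)$. Choose $x_i$ at which the ratio
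is at most twice its infimum, and rescale $\g_i$ by $\rho(x_i)^{-2}$. There are
then $A_i\to\infty$ such that:
\begin{itemize}
\item each point of $B_{x_i}(A_i)$ has a $\frac15$-chart, but $x_i$ has no
$2$-chart;
\item within $B_{x_i}(A_i)$, \eqref{angle} holds for curves of length at most
$A_i$, and \eqref{morrey} holds with a constant tending to $0$.
\end{itemize}
We shall build a $2$-chart at $x_i$, passing to subsequences finitely many times.

A {\it development} of an open set $U\subset\mathbb R^d$ is a sequence of maps
$\Phi_i$ into $\M_i$ with the following property. For each open $U'\Subset U$ and
large $i$, $\Phi_i$ is a $K$-immersion of $U'$ with $K$ independent of $i$, its
image is at bounded distance from $x_i$, and
\[
\sup_{U'}|\Phi_i^*\g_i-\eta|+[\partial(\Phi_i^*\g_i)]_{1-\beta,U'}\to0 .
\]

\smallskip
{\bf Local developments.} {\it There is $c_1>0$ such that, for any points $y_i$
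at bounded distance from $x_i$, a subsequence admits a development $\Psi_i$ of
$E(c_1)$ by $4L$-immersions with $\Psi_i(0)=y_i$.}

Let $\gamma_i$ be the metric in the harmonic form of a $\frac15$-chart at $y_i$.
By Step I its curvature tends to $0$ in $[\,\cdot\,]_{2-\alpha,E(1/20)}$. By
Lemma \ref{est}(a) and \eqref{ell}, the norms $[\partial\gamma_i]_{1-\alpha}$,
$\|\partial\gamma_i\|_{L^2}$ and $\|\Delta\gamma_i\|_{L^1}$ are bounded on
$E(1/40)$. A subsequence converges uniformly there to a metric $\gamma$. For a
cutoff $\zeta$, integration by parts gives
\[
\int\zeta|\partial(\gamma_i-\gamma_j)|^2\le C\sup|\gamma_i-\gamma_j| ,
\]
so the convergence holds in $L^{1,2}_{loc}$. Thus $\gamma$ is a H\"older
continuous weak solution of $\Delta\gamma=Q(\gamma,\partial\gamma)$. Such
solutions are smooth \cite[Ch.~VI]{G}. Passing to the limit in the formula for
the curvature shows that $\gamma$ is flat. Moreover
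$[\partial(\gamma_i-\gamma)]_{1-\beta,E(1/50)}\to0$: on small balls use the
bound with exponent $\alpha>\beta$, and on the others use convergence in $L^1$.

Choose $f$ with $f^*\eta=\gamma$, $f(0)=0$ and $|df(0)-I|\le\frac14$. By
\eqref{trans} and Morrey's lemma, the oscillation of $df$ on $E(s)$ is at most
$Cs^\alpha\sup_{E(s)}|df|$. So $|df-I|\le\frac12$ on a ball of definite radius
$2c_1$, whose image contains $E(c_1)$. Composing the harmonic forms with $f^{-1}$
gives $\Psi_i$.

\smallskip
{\bf Gluing.} {\it Let $\Phi_i,\Psi_i$ be developments of bounded convex sets
$U\ni0$ and $V$. Suppose that $\Phi_i(z)=\Psi_i(z)$ and
$d\Psi_i(z)^{-1}d\Phi_i(z)\to I$ at some $z\in U\cap V$. Then $U\cup V$ has a
development equal to $\Phi_i$ near $0$.}

Let $O\Subset U\cap V$ be open and convex with $z\in O$, and put
$O_\lambda=z+\lambda(O-z)$, $0\le\lambda\le1$. We show that for large $i$ the lift
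$f_i$, defined by $\Psi_i\circ f_i=\Phi_i$ and $f_i(z)=z$, exists on $O$ and tends
to the identity. Fix $s>0$ such that the $2s$-neighborhood of $O$ is relatively
compact in $U\cap V$, and an immersion constant $K$ for both developments there.

Suppose $f_i$ exists and tends uniformly to $\id$ on $O_\lambda$; this is trivial
for $\lambda=0$. If $(K^2+1)\sigma\,{\rm diam}\,O<s$, then lifting rays extends
$f_i$ to $O_{\lambda+\sigma}\cap O$, with $|f_i-\id|<s$. By \eqref{trans} and
Step I, $[\partial^2f_i]_{1-\beta}\to0$ on compact subsets of this set. Since
$df_i(z)\to I$, we get $f_i\to\id$ locally in $C^1$, and uniformly by the Lipschitz
bound. Finitely many such steps reach $O$. The lifts for different $O$ are
compatible, by uniqueness.

Take a partition of unity $\{\chi,1-\chi\}$ subordinate to $\{U,V\}$, with
$\chi=1$ near $0$. Use $\Phi_i$ off the support of $1-\chi$, use $\Psi_i$ off the
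support of $\chi$, and use $\Psi_i\circ k_i$ on $U\cap V$, where
$k_i=\id+\chi\cdot(f_i-\id)$. On each compact subset of $U\cup V$ this defines a
smooth map for large $i$. Locally, $k_i\to\id$ in $C^1$ and
$[\partial^2k_i]_{1-\beta}\to0$, so we have a development.

\smallskip
{\bf Control of $T$.} {\it Call a development of a convex set $U\ni0$ normalized
if $d\Phi_i(0)^{-1}T\to\partial_0$. Then on each $U'\Subset U$ the maps $\Phi_i$
are $L$-immersions for large $i$.}

We may take $U'$ convex, with $0\in U'$. Let $F_i=|\Gamma_i|+G_i\circ\Phi_i$,
where $\Gamma_i$ are the Christoffel symbols of $\Phi_i^*\g_i$. Then
$[F_i]_{1-\beta,U'}\to0$. Given $w\in U'$, average the integral of $F_i$ along the
broken line from $0$ through $w'$ to $w$ over all $w'\in U'$. The result is at
most
\[
C\int_{U'}\big(|y|^{1-d}+|y-w|^{1-d}\big)F_i\,dy ,
\]
which tends to $0$ uniformly in $w$, by \eqref{pot}. So $\int F_i=o(1)$ along one
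of these lines. Along that line, parallel transport is $I+o(1)$ in coordinates,
and \eqref{angle} gives $\angle(\partial_0,T)\le\Lambda+o(1)$ at $w$. Since
$\Phi_i^*\g_i\to\eta$, the assertion follows.

\smallskip
{\bf Proof of \eqref{radius}.} Put $c_2=c_1/(8L^2)$. A local development at
$x_i$, composed with a Lorentz transformation of norm at most $8L$, gives a
normalized development of $E(c_2)$.

Let $\Phi_i$ be a normalized development of a bounded convex set $U$, and let
$z\in U$. Take a local development $\Psi_i$ at $y_i=\Phi_i(z)$. The matrices
$d\Psi_i(0)^{-1}d\Phi_i(z)$ have norm at most $4L^2$, and subconverge to a Lorentz
matrix $A$. Then $y\mapsto\Psi_i(A(y-z))$ is a development of $E_z(c_2)$ which
can be glued to $\Phi_i$. Hence $U\cup E_z(c_2)$ has a development equal to
$\Phi_i$ near $0$.

Let $\{\chi_j\}$ be a finite smooth partition of unity on the unit sphere, with
supports of diameter at most $c_2/10$. For a fixed small $\sigma>0$ and all
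$a\in[c_2,3]$, the sets
\[
U_k=\Big\{r\omega:\ |\omega|=1,\ 0\le r<a+\sigma\sum_{j\le k}\chi_j(\omega)\Big\}
\]
are convex, and $U_{k+1}\subset U_k\cup E_z(c_2)$ for some $z\in U_k$. They lead
from $E(a)$ to $E(a+\sigma)$. After finitely many steps we have a normalized
development of $E(3)$. Its restriction to $E(2)$ is a $2$-chart at $x_i$ for large
$i$. This contradiction proves \eqref{radius}.

\medskip
{\bf Step IV. (Injectivity).}

By \eqref{radius}, every $x\in B_o(\frac34)$ has an $r_1$-chart, for a definite
$r_1\le1/(8L)$. By \eqref{pull}, $\vol B_x(4r)\le C\vol B_x(r)$ for all $r$ below a
definite constant. Let $2r\le s\le\frac34$, and take a maximal $2r$-separated
subset of $B_o(s-r)$. The $r$-balls about its points are disjoint and lie in
$B_o(s)$, and the $4r$-balls cover $B_o(s+r)$. So
$\vol B_o(s+r)\le C\vol B_o(s)$, and by iteration
\begin{equation}\label{chain}
\vol B_o(\tfrac34)\le C(r)\vol B_o(r).
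\end{equation}

Either alternative in Definition \ref{size}(iii) bounds $\vol B_o(\frac34)$ from
below. For the second, note that the preimage of $S$ in an $r_1$-chart is
space-like and meets each line parallel to $\partial_0$ at most once. It thus has
bounded area. Apply Lemma \ref{count} with a fixed small $s$ and $r=Ls$. It gives
$N\vol_n(S\cap B_x(2r))\le C$ and, with $F=1$, $N\vol B_x(r)\ge c$. Hence
$\vol_n(S\cap B_x(2r))\le C\vol B_x(r)$. Summing over a maximal $2r$-separated
subset of $B_o(\frac12)$ gives $v_o\le C\vol B_o(\frac34)$.

From now on constants may depend on $v_o$. Let $\phi$ be the harmonic form of an
$r_1$-chart at $o$, and put $\gamma=\phi^*\g$, $K=2L$ and $r_2=r_1/8$. By Step I
and Lemma \ref{est}(a),
\begin{equation}\label{hold}
[\partial\gamma]_{1-\alpha,E(r_2)}\le C .
\end{equation}
By \eqref{mult} and \eqref{chain}, $o$ has at most $m$ preimages in $E(r_2)$, for a
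definite integer $m$. We claim that $\phi$ is injective on $E(\sigma)$, for a
definite $\sigma>0$.

Suppose $\phi(z)=\phi(z')$, with $z\ne z'$ in $E(\sigma)$. Put $a=r_2/(8K^2)$. For
small $\sigma$, lifting gives a $K^2$-immersion $f:E(3a)\to E(\frac34r_2)$ with
$\phi\circ f=\phi$ and $f(z)=z'$. By uniqueness of lifts, $f$ has no fixed point.
By \eqref{trans} and \eqref{hold}, $df$ is bounded in $C^\alpha(E(2a))$.

We have $|f(w)|\le K^2|w|+2K^2\sigma$. So there is a definite $a'\in(0,a)$ such
that, for small $\sigma$, the iterates $f,\dots,f^m$ map $E(a')$ into $E(a)$, and
$f^j(0)\in E(a')$ for $j\le m$. The points $0,f(0),\dots,f^m(0)$ all lie over $o$,
so two of them coincide. Hence $f^k$ has a fixed point for some $1\le k\le m$, and
therefore $f^k=\id$ on $E(a')$.

For $w\in E(a')$ put
\[
e(w)=|f(w)-w|,\qquad b(w)=\frac1k\sum_{j=0}^{k-1}f^j(w).
\]
The orbit of $w$ has diameter at most $Ce(w)$, so $|b(w)-w|\le Ce(w)$. Expand $f$
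to first order at $b(w)$ and average over the orbit. The linear terms cancel, and
the values of $f$ average to $b(w)$. Thus
\[
e(b(w))\le Ce(w)^{1+\alpha}.
\]
Since $e(0)\le2K^2\sigma$, for small $\sigma$ the points $b^l(0)$ stay in $E(a'/2)$
and converge to a fixed point of $f$. This contradiction proves the claim.

Because $\phi$ is injective on $E(\sigma)$, the curvature of $\gamma$ is bounded in
$L^p(E(\sigma))$. Apply Lemma \ref{est} on this ball, and rescale $E(\sigma/2)$ to
$E(1)$. We obtain a chart in which $\gamma$ is bounded in $C^\alpha$ and
\begin{equation}\label{st}
\|W\|_{L^p(E(1))}\le C\ \text{ if }p<\infty,\qquad
\|W\|_{L^q(E(1))}\le Cq\ \text{ for all }q\ge2\ \text{ if }p=\infty .
\end{equation}

\medskip
{\bf Step V. (Choice of the Time Function).}

Let $Z$ be the ball of radius $1/100$ about $(-2,0,\dots,0)$. For $a\in Z$ put
\begin{equation}\label{time}
\tau=|y-a|-|a|,\qquad x_i=y^i\quad(1\le i\le n).
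\end{equation}
On $E(1/100)$ this change of variables has differential within $1/20$ of the
identity, and its derivatives of each order are bounded independently of $a$. So
it gives an admissible system on a cylinder of definite size. The metric remains
bounded in $C^\alpha$, and the new function $W$ is at most $C(1+W)$. The slices lie
on spheres about $a$ with radii in $[1,3]$. Define
\[
\mathcal Sf(a)=\sup_{1\le r\le3}\Big|\int_{|y-a|=r}f\,\Big| .
\]
The spherical maximal theorem, due to Stein \cite{S1} for $d\ge3$ and to Bourgain
\cite{B} for $d=2$, gives
\begin{equation}\label{SB}
\|\mathcal Sf\|_{L^s(\mathbb R^d)}\le C(d,s)\|f\|_{L^s(\mathbb R^d)}
\qquad\text{for }s>\frac d{d-1}=\frac{n+1}n .
\end{equation}

If $p=\infty$, then \eqref{st} and the exponential series show that
$f=1_{E(1)}e^{cW}$ is bounded in $L^3$, for a definite $c>0$. By \eqref{SB} there is
$a\in Z$ with $\mathcal Sf(a)\le C$. This gives \eqref{exp}.

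If $p<\infty$, fix positive $q_j\uparrow np/(n+1)$ and put $f_j=1_{E(1)}W^{q_j}$.
By \eqref{st}, and \eqref{SB} with $s=p/q_j$, we have
$\fint_Z\mathcal Sf_j\le C_j$. By Chebyshev's inequality, some $a\in Z$ satisfies
$\mathcal Sf_j(a)\le2^{j+1}C_j$ for all $j\ge1$. With this $a$, \eqref{slice} holds
for every $q<np/(n+1)$. Undoing the rescaling completes the proof of
Theorem \ref{main}. \qed

\medskip
{\bf Proof of Theorem \ref{leaf}.}

Let $\dist(o,x)+r\le1$. The integral curve of $T$ through $x$, followed for length
$r/2$ in each direction, meets the level sets for an interval of values of $t$ of
length at least $r/\Lambda$. Each of these level sets contains an intrinsic ball of
radius $r/2$ lying in $B_x(r)$. On the other hand, $t$ varies by at most
$2\Lambda r$ on $B_x(r)$. The coarea formula gives
\begin{equation}\label{growth}
\vol B_x(r)\ge cr^d,\qquad\int_{B_x(r)}|\R|_T^p\le Cr,\qquad
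\big\||\nabla T|_T\big\|_{L^{p_1}(B_x(r))}\le Cr^{1/p_1}.
\end{equation}
By H\"older's inequality the size conditions hold, with $G=|\nabla T|_T$ and new
values of $\Lambda$ and $v_o$.

Take the injective chart of Step IV. By \eqref{growth}, the norm $F$ of its
curvature satisfies $\int_{E_z(r)}F^p\le Cr$. Hence
$\int F^p|y-z|^{-\nu}\le C(\nu)$ for each $\nu<1$. Lemma \ref{est}(b) now gives, after
rescaling as in \eqref{st} and extending $W$ by zero,
\begin{equation}\label{Wm}
\int_{E_z(r)}W^p\le C(\nu)\,r^\nu\qquad\text{for all }z,\ r\text{ and }0\le\nu<1 .
\end{equation}

Let $p/2<q<(1-\frac1{2n})p$. Write $f=W^q=\sum_{j\ge0}f_j$, where $f_j$ is the
Littlewood--Paley piece at frequency $2^j$. By \eqref{Wm} and H\"older's inequality,
$\|f_j\|_{L^{p/q}}\le C$ and $\|f_j\|_{L^\infty}\le C2^{j(d-\nu)q/p}$. Therefore
\[
\|f_j\|_{L^2}^2\le\|f_j\|_{L^\infty}^{2-p/q}\|f_j\|_{L^{p/q}}^{p/q}
\le C2^{j(d-\nu)(2q/p-1)} .
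\]
Let $A_rf(a)$ be the integral of $f$ over the sphere $|y-a|=r$, $1\le r\le3$. The
Fourier transform of the measure on the unit sphere and its gradient are
$O((1+|\xi|)^{-n/2})$. Thus
\[
\|A_rf_j\|_{L^2}+2^{-j}\|\partial_rA_rf_j\|_{L^2}\le C2^{-jn/2}\|f_j\|_{L^2}.
\]
From $\sup_r|u|^2\le\int_1^3(|u|^2+2|u||\partial_ru|)\,dr$ we conclude that
\[
\|\mathcal Sf_j\|_{L^2}^2\le C2^{j[1-n+(d-\nu)(2q/p-1)]} .
\]
The bound on $q$ says that $n(2q/p-1)<n-1$. So the exponent is negative for $\nu$
close to $1$, and $\|\mathcal Sf\|_{L^2}\le C(q)$. The center $a$ in \eqref{time} is
now chosen as in Step V. \qed

\medskip
{\bf Proof of Theorem \ref{sharp}.}

The examples are metrics $\g=e^{2u}\eta$ on $\mathbb R^d$, with coordinates $y$,
base point $o=0$ and $|u|$ small. In any admissible system $|\R|_T\le CW$. By path
lifting, such a system covers a ball about $0$ of definite radius, on which it is
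uniformly bi-Lipschitz.

(a) Let $\omega$ be smooth, supported in $\{\frac23<|y|<\frac83\}$, and equal to
$\eta(y,y)$ on $\{1\le|y|\le2\}$. For large $N$ put
\[
u=\sum_{k=1}^Na_k4^{-2k}\omega(4^ky),\qquad a_k=N^{-1/p}4^{kd/p},\qquad
T=e^{-u}\partial_0 .
\]
The summands have disjoint supports, and $a_k4^{-2k}\le N^{-1/p}$ since $p>d/2$.
So $|\R|_T$ is bounded in $L^p$. Also $|\R|_T\le C|y|^{-d/p}$ and
$|\nabla T|_T\le C|y|^{1-d/p}$. Hence the hypotheses of Theorem \ref{main} hold
uniformly in $N$, with $\alpha=\min\{\frac12,2-\frac dp\}$.

On the annulus $\{1\le4^k|y|\le2\}$ we have $\Box_\eta u=2da_k$ and
$|\partial u|^2\le CN^{-1/p}a_k$. So the scalar curvature has size at least $ca_k$
there. The slice $\Sigma_0$ of an $(r_o,K)$-admissible system passes through $0$ and
crosses this annulus for all $k\ge k_0(r_o,K)$. It meets the annulus in a set of
area at least $c4^{-kn}$. Since $qd/p=n$,
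\[
\int_{\Sigma_0}W^q\ge c\sum_{k=k_0}^Na_k^q4^{-kn}\ge c(N-k_0)N^{-q/p}\to\infty .
\]

(b) Suppose that uniform constants $r_o,K,R_q$ exist. By H\"older's inequality we
may assume $q\le p$; note that $q>n/2\ge1$. We will place curvature along thin tubes
so as to force the slices to follow a foliation which is not regular enough. For
large $\lambda$ put
\[
t=y^0+\lambda^{-2}\sin\lambda y^1,\qquad\theta=\lambda^{-2},
\]
and let $T$ be the unit normal to the level sets of $t$. In the coordinates
$(t,y')$, $y'=(y^1,\dots,y^n)$, take finitely many disjoint arcs
\[
y'=b_k(t)=y_k'+\frac{(t-t_k)^2}{2\mu\theta}\,(1,0,\dots,0),\qquad|t-t_k|\le\mu .
\]
Their vertices $(t_k,y_k')$ and the number $\mu$ will be chosen below. Put
\[
u=\varepsilon\,\delta^{2-n/p}\sum_k\zeta_k(t)\,
\omega\Big(\frac{y'-b_k(t)}\delta\Big).
\]
Here $\omega\in C_c^\infty(\mathbb R^n)$ equals $|y'|^2$ on the unit ball. The
cutoff $\zeta_k$ equals $1$ near $[t_k-\mu,t_k+\mu]$, and its support is so close to
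this interval that the extended arcs are disjoint.

Choose $\varepsilon>0$, depending on the arcs, so that
$|\partial^2u|+|\partial u|^2$ has $L^p$ norm at most $1$ on each level set of $t$,
for all small $\delta$. Since $|\nabla T|_T\le C(1+|\partial u|)$, the hypotheses of
Theorem \ref{leaf} hold with $\Lambda,v_o$ independent of all these choices. The
Schouten tensor of $\g$ is $-\partial^2u+O(|\partial u|^2)$. On the tubes
$\{|y'-b_k(t)|\le\delta,\ \zeta_k=1\}$ we have
$\partial_n^2u=2\varepsilon\delta^{-n/p}$ and $|\partial u|^2=o(\delta^{-n/p})$. Hence
\begin{equation}\label{tube}
|\R|_T\ge c\,\varepsilon\,\delta^{-n/p}\quad\text{on these tubes, for small }\delta.
\end{equation}

Let $X=(\tau,x)$ be the assumed coordinates, as functions of $y$ on a ball
$E(3\rho)$ of definite radius. In both coordinate systems,
$|\partial\Gamma|+|\Gamma|^2$ has average at most $Cr^{-n/q}$ on $r$-balls. So
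$\Gamma$ has average at most $Cr^{-n/(2q)}$, and if $q>n$ it is bounded, by Morrey's
lemma. Using \eqref{trans} and its derivative, we find on $E(2\rho)$ that
\begin{equation}\label{X}
\|X\|_{C^{1,\kappa}}+\|\partial^2X\|_{L^2}+\|\partial^3X\|_{L^1}\le C ,
\end{equation}
where $\kappa=1$ if $q>n$ and $\kappa=1-\frac n{2q}$ otherwise. The constants
$C,\rho$ do not depend on $\lambda$, the arcs or $\delta$. As $d\tau$ is time-like,
$|\partial_0\tau|\ge c$. Consider the slopes
\[
m_\tau=\partial_1\tau/\partial_0\tau,\qquad
m_t=\partial_1t/\partial_0t=\lambda^{-1}\cos\lambda y^1 .
\]
By \eqref{X}, $m_\tau-m_t$ has a uniform modulus of continuity, and
$\|\partial^2m_\tau\|_{L^1}\le C$. Choose the vertices to form a fine net in
$E(\rho)$, and then choose $\mu$ small. We can thus arrange that each point of
$E(\rho)$ lies, together with one of the arcs, in a subset of $E(2\rho)$ on which
$m_\tau-m_t$ oscillates by at most $\theta$.

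For small $\delta$, the restriction of $\tau$ to an arc has no critical point.
Indeed, suppose it had one, at $t=t_*$. Let $\ell=\delta^{1/(1+\kappa)}$. By
\eqref{X}, $\tau$ varies by $O(\delta)$ on the part $|t-t_*|\le\ell$ of the tube,
which has volume comparable to $\ell\delta^n$. Integrating $W^q$ over this part, and
comparing \eqref{tube} with \eqref{slice}, we get
\[
\delta^{\frac1{1+\kappa}+n-\frac{nq}p}\le C'\delta ,
\]
with $C'$ independent of $\delta$. This fails as $\delta\to0$ if $q=p$, and also if
$\kappa=1$ and $q>(1-\frac1{2n})p$.

The derivative of $\tau$ along an arc is
\[
\partial_0\tau\,\Big(1+\frac{t-t_k}{\mu\theta}\,(m_\tau-m_t)\Big).
\]
Since it does not vanish, $m_\tau-m_t>-\theta$ at one endpoint and
$m_\tau-m_t<\theta$ at the other. Hence $|m_\tau-m_t|\le2\theta$ on $E(\rho)$. Fix a
nonzero $\chi\ge0$ in $C_c^\infty(E(\rho))$, and put $\varphi=\chi\cos\lambda y^1$.
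Then
\[
\lambda\int\chi\cos^2\lambda y^1=\Big|\int\varphi\,\partial_1^2m_t\Big|
\le\Big|\int\varphi\,\partial_1^2m_\tau\Big|
+\Big|\int(m_\tau-m_t)\,\partial_1^2\varphi\Big|\le C+C\theta\lambda^2=2C .
\]
This is false for large $\lambda$. \qed

\section{Concluding Remarks}

The vector field $T$ can be replaced by a single observer, as in \cite{CL1},
\cite{CL2}. The next result gives the slice estimates of \cite[Theorem 1.1]{CL2}, in
different coordinates, without the vacuum hypothesis.

\begin{corollary}
Identify $T_o\M$ with $\mathbb R^{n+1}$ by an orthonormal frame $(e_\mu)$. Suppose
$\exp_o$ is a diffeomorphism on $E(1)$, and the components of $\R$ in the radially
parallel extension of $(e_\mu)$ are bounded by $1$. Then there is an admissible
coordinate system, with respect to $T=e_0$, in which \eqref{exp} holds. All constants
depend only on $n$.
\end{corollary}

\begin{proof}
Let $\vartheta,\omega,\Omega$ be the coframe, connection and curvature forms of this
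frame, in normal coordinates. Integrating the structure equations along rays gives
\[
\omega_y(V)=\int_0^1\Omega_{sy}(sy,V)\,ds,\qquad
\vartheta_y(V)=V+\int_0^1\omega_{sy}(V)\,sy\,ds .
\]
Since $|\Omega|\le C|\vartheta|^2$, a continuity argument gives $|\omega|\le C|y|$ and
$|\vartheta-dy|\le C|y|^2$ on a ball of radius $c(n)$. After a fixed rescaling, the
size conditions hold with the bounded function $G=|\nabla e_0|_T$. Now apply
Theorem \ref{main}(a).
\end{proof}

\begin{remark}
The volume bound was used only to prove injectivity. So Theorem \ref{main}(a) holds
without Definition \ref{size}(iii), if the chart is allowed to be an immersion.

The estimates also pass to limits. For a sequence of space-times satisfying the
hypotheses of Theorem \ref{main} or \ref{leaf} uniformly, the metrics on $C_{r_o}$
subconverge in $C^{\alpha'}$, $\alpha'<\alpha$, and weakly in $L^{2,p}$ (for every
finite exponent, if $p=\infty$), to a Lorentz metric.
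\end{remark}

Some questions remain. The endpoint $q=(1-\frac1{2n})p$ in Theorem \ref{leaf} is not
decided, nor is the best threshold for $p<2n^2/(2n-1)$. For $n=3$, $p=2$ and $p_1=4$,
our results place it between $5/3$ and $2$. The time function \eqref{time} depends on
how the curvature is distributed, and it satisfies no geometric equation. Finally,
nothing here bears on the questions in \cite{A} about wave coordinates and about
bounds on the Ricci curvature alone; for progress on the latter, see \cite{C}.

\end{document}
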